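\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\ve}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\affsl}{\hat{\mathfrak{sl}}_N}
\newcommand{\affgl}{\hat{\mathfrak{gl}}_N}
\newcommand{\affY}{Y(\affsl)}
\newcommand{\bfid}{\mathbf{1}}
\allowdisplaybreaks

\title{Principal Heisenberg Algebra and the Evaluation Map\\ of the Affine Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kodera's theorem that the diagonal Heisenberg algebra of $\affgl$ lies in the image of the evaluation map of the affine Yangian. One commutator with a generator of the principal Heisenberg algebra yields explicit preimages of all modes, the zero mode included.
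\end{abstract}

\section{Introduction}

This paper gives a new proof of a theorem of Kodera on the affine Yangian $\affY$ of type~A.

Guay~\cite{Guay} found an evaluation map $\ev$ from $\affY$ to a completion of $U(\affgl)$, and a full proof of its existence is in~\cite{KoderaEv}. The image obviously contains $\affsl$. Kodera~\cite[Theorem~4.18]{KoderaBraid} showed that, when the parameter $\ve_2$ is nonzero, it also contains the modes $\bfid(m)$ $(m\in\bbZ)$ of the identity matrix, and he exhibited preimages. It follows that irreducible $\affgl$-modules remain irreducible over the Yangian. See~\cite{BMRT} for a recent study of these modules.

We know of two earlier arguments. Kodera's uses the braid group. He moves the generators $x^+_{i,1}$ by long words, follows the matrix units through these words case by case, and finds that the infinite sums cancel after a summation over the Dynkin diagram. Ueda~\cite{Ueda} treats the super analogue without the braid group, by expanding the commutator of $\ev(h_{i,1})$ with $h_i\otimes t^m$. His argument is shorter. However, it works modulo a completed enveloping algebra, and it concludes only that the image is dense. Both arguments need a second computation for $m=0$.

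Our proof is one identity. Let $\Lambda_n$ $(n\in\bbZ)$ be the generators of the principal Heisenberg algebra of $\affgl$. They lie in $\affsl$ unless $N$ divides $n$, and $\Lambda_{mN}$ is $\bfid(m)$ up to an additive constant. For $L=\sum_i(x^+_{i,1}-x^+_{i,0})$ and $N\nmid n$, we show that
\[
[\Lambda_n,\ev(L)]\in n\ve_2\Lambda_{n+1}+U(\affsl)
\]
with an explicit finite remainder (Proposition~\ref{prop:key}). Now take $n=mN-1$. This is never zero, so all $m\in\bbZ$ are obtained at once (Theorem~\ref{thm:main}). The computation is the telescoping of a single series. It needs no automorphisms, no formula for $\ev(h_{i,1})$ and no separate argument for the zero mode. The only result on the Yangian that we quote is the existence of $\ev$.

Several ingredients come from earlier work. The sum over the nodes of the diagram is Kodera's idea, and for $m=0$ our preimage is essentially his. Reading off $\bfid(m)$ from the central term of one commutator is the idea of Ueda, who uses the homogeneous Heisenberg algebra where we use the principal one. Periodic matrices and the principal Heisenberg algebra are classical; see \cite[Lecture~9]{KacRaina} and \cite[Chapter~14]{Kac}. Our identity is analogous to the recursion that produces the Heisenberg generators in the affine Yangian of $\mathfrak{gl}_1$~\cite{SV}.

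Section~\ref{sec:def} recalls the definitions, and Section~\ref{sec:proof} contains the whole proof. Kodera's preimages are given by a different formula from ours. To cover that part of his statement as well, we verify his formula directly in Appendix~\ref{app}. Nothing else depends on the appendix.

\section{Affine Yangian}\label{sec:def}

\subsection{Definition}

Let $N\geq3$, let $\ve_1,\ve_2\in\bbC$, and put $\hbar=\ve_1+\ve_2$. All congruences are modulo $N$, and $\delta(P)$ is $1$ if $P$ holds and $0$ otherwise. Let $(a_{ij})$ be the Cartan matrix of type $A^{(1)}_{N-1}$, and put $m_{ij}=\delta(j\equiv i-1)-\delta(j\equiv i+1)$.

\begin{dfn}
The $\bbC$-algebra $\affY$ has generators $x^\pm_{i,r}$, $h_{i,r}$ $(i\in\bbZ/N\bbZ,\ r\geq0)$ and relations
\begin{gather*}
[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\\
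[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]
=\pm a_{ij}\tfrac{\hbar}{2}(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r})-m_{ij}\tfrac{\ve_1-\ve_2}{2}[\xi_{i,r},x^\pm_{j,s}]\quad(\xi=h,x^\pm),\\
\sum_{w\in\mathfrak S_{1-a_{ij}}}\ad x^\pm_{i,r_{w(1)}}\cdots\ad x^\pm_{i,r_{w(1-a_{ij})}}(x^\pm_{j,s})=0\quad(i\neq j).
\end{gather*}
\end{dfn}

Sending the Chevalley generators $x_i^\pm$, $h_i$ to $x^\pm_{i,0}$, $h_{i,0}$ defines a homomorphism $U(\affsl)\to\affY$. An element of $U(\affsl)$ and its image are denoted by the same symbol.

\subsection{Evaluation map}

Let $E_{i,j}$ $(1\leq i,j\leq N)$ be the matrix units and $\bfid$ the identity matrix. The Lie algebra $\affgl$ is spanned by $X(s)=X\otimes t^s$ $(X\in\mathfrak{gl}_N,\ s\in\bbZ)$ and central elements $c$, $z$, with
\[
[X(r),X'(s)]=[X,X'](r+s)+r\delta_{r+s,0}\big(\tr(XX')\,c+\tr(X)\tr(X')\,z\big).
\]
The term with $z$ is absent from~\cite{KoderaBraid} and comes from the correction to~\cite{KoderaEv}. It never enters our calculations. The subalgebra $\affsl$ is spanned by $c$ and the $X(s)$ with $\tr X=0$.

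Let $\omega$ be the anti-automorphism that fixes $c$, $z$ and sends $E_{i,j}(s)$ to $E_{j,i}(-s)$. With the convention $E_{k,N+1}(s)=E_{k,1}(s+1)$, the Chevalley generators are $x_i^+=E_{i,i+1}(0)$, $x_i^-=\omega(x_i^+)$ and $h_i=[x_i^+,x_i^-]$ for $1\leq i\leq N$.

We write $U=U(\affgl)$ for the enveloping algebra in which $z=-1$ and $c$ is specialized to a complex number, again called $c$. It is graded by $\deg X(s)=s$. The completion called $U(\affgl)_{\mathrm{comp},-}$ in~\cite{KoderaBraid,KoderaEv} is, by the PBW theorem,
\[
\widehat U=\bigoplus_{d\in\bbZ}\ \varprojlim_p\ U_d\Big/\sum_{s\geq p}U_{d+s}U_{-s}.
\]
Thus a series $\sum_r u_rv_r$ with homogeneous $u_r,v_r\in U$ converges if $\deg(u_rv_r)$ is bounded and $\deg v_r\to-\infty$. Such a series may be rearranged, and $\omega$ and $\ad u$ $(u\in U)$ act on it termwise.

\begin{thm}[{\cite[Section~6]{Guay}, \cite[Theorem~3.1]{KoderaEv}}]\label{thm:ev}
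If $\hbar c=N\ve_2$, there is a unique homomorphism $\ev\colon\affY\to\widehat U$ which extends the natural map $U(\affsl)\to U$ and satisfies, for $1\leq i\leq N$,
\begin{align*}
\ev(x^+_{i,1})&=(1+i\ve_2)x_i^++\hbar\sum_{s\geq0}\sum_{k=1}^{i}E_{k,i+1}(s)E_{i,k}(-s)+\hbar\sum_{s\geq1}\sum_{k=i+1}^{N}E_{k,i+1}(s)E_{i,k}(-s),\\
\ev(x^-_{i,1})&=\omega\big(\ev(x^+_{i,1})\big).
\end{align*}
\end{thm}

The condition $\hbar c=N\ve_2$ is in force for the rest of the paper.

\section{Heisenberg generators}\label{sec:proof}

\subsection{Periodic matrix units}

Define $e_{a,b}\in\affgl$ for all $a,b\in\bbZ$ by
\[
e_{i+pN,\,j+qN}=E_{i,j}(q-p)+\delta_{i,j}\delta_{p,q}\frac{ic}{N}\qquad(1\leq i,j\leq N,\ \ p,q\in\bbZ).
\]
Then $e_{a+N,b+N}=e_{a,b}$ and $x_i^+=e_{i,i+1}$, and $\deg e_{a,b}$ is within $1$ of $(b-a)/N$. Comparing traces, we see that
\begin{equation}\label{eq:diff}
e_{a,b}-e_{a',b'}\in\affsl\qquad\text{whenever } b-a=b'-a'.
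\end{equation}
From now on $\sum_i$ means a sum over $i\in\bbZ/N\bbZ$. Put $\Lambda_n=\sum_i e_{i,i+n}$, so that
\begin{equation}\label{eq:Lambda}
\Lambda_n\in\affsl\quad(n\not\equiv0),\qquad\qquad \Lambda_{mN}=\bfid(m)+\delta_{m,0}\tfrac{N+1}{2}c.
\end{equation}
The constants $ic/N$ are chosen to make the following formulas invariant under shifts of the indices.

\begin{lem}
For $i,a,b\in\bbZ$ and $n\not\equiv0$, we have
\begin{gather}
\ev(x^+_{i,1})=e_{i,i+1}+\hbar\sum_{r\geq0}e_{i-r,i+1}\,e_{i,i-r},\label{eq:ev}\\
[e_{i,i+n},e_{a,b}]=\delta(i\equiv a-n)\,e_{a-n,b}-\delta(i\equiv b)\Big(e_{a,b+n}-\delta_{a,b+n}\frac{nc}{N}\Big),\label{eq:unit}\\
[\Lambda_n,e_{a,b}]=e_{a-n,b}-e_{a,b+n}+\delta_{a,b+n}\frac{nc}{N}.\label{eq:shift}
\end{gather}
\end{lem}

\begin{proof}
By periodicity we may take $1\leq i\leq N$. Writing $i-r=k-sN$ with $1\leq k\leq N$ turns \eqref{eq:ev} into the formula of Theorem~\ref{thm:ev}; the constant in $e_{i,i}$ supplies the term $\hbar\frac{ic}{N}x_i^+=i\ve_2x_i^+$.

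Modulo $c$, \eqref{eq:unit} is the usual commutator of matrix units. The element $c$ occurs on either side only if $i\equiv b$ and $a=b+n$. In that case we may take $b=i$ and write $a=j+sN$ with $1\leq j\leq N$. Both sides then equal $E_{i,i}-E_{j,j}+sc$. Summing \eqref{eq:unit} over $i$ gives \eqref{eq:shift}.
\end{proof}

\subsection{Construction of the preimages}

Fix $n\not\equiv0$. For $r\in\bbZ$ put
\[
F_r=\sum_i e_{i-r,i+1}\,(e_{i-n,i-r}-e_{i,i+n-r}).
\]
The factors in parentheses add up to $\Lambda_{n-r}-\Lambda_{n-r}=0$. So we may replace $e_{i-r,i+1}$ by $e_{i-r,i+1}-e_{-r,1}$, and then \eqref{eq:diff} shows that $F_r\in U(\affsl)$. Define $G_n\in U(\affsl)$ and $L\in\affY$ by
\[
G_n=\begin{cases}F_0+F_1+\dots+F_{n-1}&\text{if }n>0,\\ -(F_n+F_{n+1}+\dots+F_{-1})&\text{if }n<0,\end{cases}
\qquad\qquad L=\sum_i\,(x^+_{i,1}-x_i^+).
\]

\begin{prop}\label{prop:key}
We have $[\Lambda_n,\ev(L)]=n\ve_2\Lambda_{n+1}+\hbar G_n$.
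\end{prop}

\begin{proof}
By \eqref{eq:ev}, $\ev(L)=\hbar\sum_{r\geq0}Q_r$ with $Q_r=\sum_i e_{i-r,i+1}\,e_{i,i-r}$. Applying \eqref{eq:shift} to each of the two factors gives
\[
[\Lambda_n,Q_r]=\sum_i e_{i-r-n,i+1}\,e_{i,i-r}-\sum_i e_{i-r,i+n+1}\,e_{i,i-r}+F_r+(\delta_{r,-n-1}+\delta_{r,n})\frac{nc}{N}\Lambda_{n+1}.
\]
Replace $i$ by $i-n$ in the second sum. The two sums then combine to
\[
\sum_i e_{i-r-n,i+1}\,(e_{i,i-r}-e_{i-n,i-r-n})=-F_{r+n}.
\]
Now sum over $r\geq0$. The series $\sum_{r\geq0}F_r$ converges in $\widehat U$, since its terms have bounded degree and the degrees of their right factors tend to $-\infty$. Hence $\sum_{r\geq0}(F_r-F_{r+n})=G_n$. Exactly one of $n$ and $-n-1$ is nonnegative, so the term $\frac{nc}{N}\Lambda_{n+1}$ occurs exactly once. Multiplying by $\hbar$ and using $\hbar c=N\ve_2$ finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $\hbar c=N\ve_2\neq0$. For every $m\in\bbZ$, the element
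\[
y_m=\frac{[\Lambda_{mN-1},L]-\hbar G_{mN-1}}{(mN-1)\,\ve_2}-\delta_{m,0}\frac{N+1}{2}\,c
\]
of $\affY$ satisfies $\ev(y_m)=\bfid(m)$. Consequently $U(\affgl)\subset\ev\big(\affY\big)$.
\end{thm}

\begin{proof}
Take $n=mN-1$ in Proposition~\ref{prop:key} and use \eqref{eq:Lambda}. The inclusion follows because $\affsl$ and the $\bfid(m)$ generate $U(\affgl)$.
\end{proof}

\begin{cor}
Let $\hbar c=N\ve_2\neq0$, and let $M$ be a $\widehat U$-module that is irreducible over $\affgl$. Then $M$ is irreducible over $\affY$.
\end{cor}

\begin{rem}
The infinite sums left over in Ueda's commutator can also be telescoped, although this is not done in~\cite{Ueda}. That route still misses the zero mode, because its coefficient of $\bfid(m)$ is proportional to $m$. The principal Heisenberg algebra replaces this coefficient by $mN-1$.
\end{rem}

\appendix
\section{Kodera's preimages}\label{app}

\subsection{Braid group action}

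Put $T_i=\exp\ad x_i^+\,\exp\ad(-x_i^-)\,\exp\ad x_i^+$, an automorphism of both $\affY$ and $U$. For $w$ in the affine Weyl group, let $T_w$ be the product of the $T_i$ along a reduced expression. What follows holds for any choice of this expression, so the braid relations are not needed.

Suppose that $\ev(y)$ is a convergent series whose terms are at most quadratic in $\affgl$. Then $\ev(T_i(y))$ is obtained by applying $T_i$ termwise, and it is again such a series. Indeed, $\ad x_i^\pm$ commutes with $\ev$ and acts termwise, and its fifth power kills every term.

We view the affine Weyl group as a group of permutations of $\bbZ$, in which $s_i$ exchanges $a$ and $a+1$ for all $a\equiv i$ \cite[Section~8.3]{BB}.

\begin{lem}\label{lem:T}
Put $\sigma_a=(-1)^{\#\{b>a\,\mid\,w(b)<w(a)\}}$. Then
\[
T_w(e_{a,b})=\sigma_a\sigma_b\,e_{w(a),w(b)}+\delta_{a,b}\,\big(a-w(a)\big)\frac{c}{N}.
\]
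\end{lem}

\begin{proof}
Let $x_i^\pm$ act on a space with basis $v_a$ $(a\in\bbZ)$ by $x_i^+v_{a+1}=v_a$ and $x_i^-v_a=v_{a+1}$ for $a\equiv i$, and by zero on the other basis vectors. By \eqref{eq:unit} with $n=\pm1$, the linear map $v_a\otimes v_b^*\mapsto e_{a,b}-\delta_{a,b}\,ac/N$ intertwines the actions of $x_i^\pm$. For $a\equiv i$, the operator $\exp(x_i^+)\exp(-x_i^-)\exp(x_i^+)$ sends $v_a$ to $-v_{a+1}$ and $v_{a+1}$ to $v_a$. Thus an index acquires a sign each time it moves to the right past another index. Along a reduced expression two indices cross at most once, so the total sign of $a$ is $\sigma_a$.
\end{proof}

\subsection{Evaluation of the elements $a_m$}

Let $\ve_2\neq0$ and fix $m\geq1$. The translation $t_{-\alpha_{i+1}}$ subtracts $N$ from the integers congruent to $i+1$, adds $N$ to those congruent to $i+2$, and fixes the rest. Put
\[
w_i=t_{-\alpha_{i+1}}^{\,m-1}\,s_{i+1}s_{i+2}\cdots s_{i+N-2},\qquad\qquad S_i(k)=e_{k,i}\,e_{i-mN,k}.
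\]
In our notation, the elements of \cite[Proposition~4.16, Theorem~4.18]{KoderaBraid} are
\begin{align*}
R_m&=(-1)^{m-1}\sum_i x_i^+T_{w_i}(x^+_{i-1})+\sum_{p=1}^{m-1}\ \sum_{1\leq i\leq j\leq N-1}h_i(p)h_j(m-p)\\
&\qquad-\sum_i\sum_{p=2-m}^{m-1}S_i(i+1-pN)+\sum_i\sum_{p=2-m}^{0}S_i(i+2-pN)\ \in U(\affsl),\\
a_m&=\ve_2^{-1}\Big((-1)^{m-1}\sum_i\,[x_i^+,T_{w_i}(x^+_{i-1,1})]-\hbar R_m\Big),\\
a_{-m}&=\ve_2^{-1}\Big((-1)^{m-1}\sum_i\,[T_{w_i}(x^-_{i-1,1}),x_i^-]-\hbar\,\omega(R_m)\Big),\\
a_0&=\ve_2^{-1}\Big(\sum_i\big(h_{i,1}-\tfrac{\hbar}{2}h_i^2\big)-c-\tfrac{\hbar}{2}c^2\Big).
\end{align*}

\begin{prop}
We have $\ev(a_{\pm m})=\bfid(\pm m)$ and $\ev(a_0)=\bfid(0)$.
\end{prop}

\begin{proof}
The permutation $s_{i+1}\cdots s_{i+N-2}$ fixes $i$, sends $i-1$ to $i+1-N$, and preserves $\bbZ_{<i}$. Hence $w_i$ fixes $i$, sends $i-1$ to $l=i+1-mN$, and maps $\bbZ_{<i}$ onto
\[
K_i=\big(\bbZ_{<i}\setminus\{i+1-pN\mid1\leq p\leq m-1\}\big)\cup\{i+2-pN\mid2-m\leq p\leq0\}.
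\]
The complement of $K_i$ has no element below $l$ and has $m-1$ elements below $i$. So $\sigma_{i-1}=1$ and $\sigma_i=(-1)^{m-1}$. Put $\kappa=1+(mN-2)\ve_2$. Lemma~\ref{lem:T} and \eqref{eq:ev} give
\[
(-1)^{m-1}T_{w_i}(x^+_{i-1})=e_{l,i},\qquad
(-1)^{m-1}\ev\big(T_{w_i}(x^+_{i-1,1})\big)=\kappa\,e_{l,i}+\hbar\sum_{k\in K_i}e_{k,i}\,e_{l,k}.
\]
We apply $\ad x_i^+$ to the last expression. Since $i+1\notin K_i$, \eqref{eq:unit} gives, for $k\in K_i$,
\begin{align*}
[x_i^+,e_{k,i}\,e_{l,k}]&=S_i(k)-S_{i+1}(k)+\delta_{k,l-1}\frac{c}{N}\,e_{l-1,i}\\
&\qquad+\delta(k\equiv i+1)\,e_{k-1,i}\,e_{l,k}-\delta(k\equiv i)\,e_{k,i}\,e_{l,k+1}.
\end{align*}
Write $D_i(p)=e_{i,i+pN}$. The two terms on the second line occur for $k=i+1-pN$ $(p\geq m)$ and for $k=i-pN$ $(p\geq1)$ respectively. In both cases the product is $D_i(p)D_{i+1}(m-p)$, so they cancel for $p\geq m$. As $l-1\in K_i$, we obtain
\begin{align*}
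(-1)^{m-1}\ev\big([x_i^+,T_{w_i}(x^+_{i-1,1})]\big)&=\kappa\big(D_i(m)-D_{i+1}(m)\big)+\ve_2D_i(m)\\
&\quad+\hbar\sum_{k\in K_i}\big(S_i(k)-S_{i+1}(k)\big)-\hbar\sum_{p=1}^{m-1}D_i(p)D_{i+1}(m-p).
\end{align*}
Sum over $i$. The first line on the right contributes $\ve_2\bfid(m)$. In the second line we shift $i$ in the terms $S_{i+1}(k)$ and compare $K_i$ with $K_{i-1}$:
\begin{align*}
\sum_{k\in K_i}S_i(k)-\sum_{k\in K_{i-1}}S_i(k)&=S_i(i-1)+\sum_{p=1}^{m-1}D_i(p)D_i(m-p)\\
&\quad-\sum_{p=2-m}^{m-1}S_i(i+1-pN)+\sum_{p=2-m}^{0}S_i(i+2-pN).
\end{align*}
Here $S_{i+1}(i)=(-1)^{m-1}x_i^+T_{w_i}(x^+_{i-1})$, and for $0<p<m$ we have
\begin{align*}
\sum_iD_i(p)\big(D_i(m-p)-D_{i+1}(m-p)\big)&=\sum_{i=1}^{N-1}\big(D_i(p)-D_N(p)\big)h_i(m-p)\\
&=\sum_{1\leq i\leq j\leq N-1}h_i(m-p)h_j(p).
\end{align*}
So the second line contributes $\hbar R_m$, and $\ev(a_m)=\bfid(m)$.

Since $\omega(e_{a,b})=e_{b,a}$, Lemma~\ref{lem:T} shows that $\omega$ commutes with $T_{w_i}$ on $U$. By Theorem~\ref{thm:ev} it follows that $\ev(a_{-m})=\omega(\ev(a_m))=\bfid(-m)$.

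Finally, $[\Lambda_{-1},L]=c-\sum_ih_{i,1}$. From $e_{i,i}-e_{i+1,i+1}=h_i-c/N$ and $\sum_ih_i=c$ we get
\[
-G_{-1}=\sum_ie_{i+1,i+1}(e_{i+1,i+1}-e_{i,i})=\frac12\sum_i\Big(h_i-\frac cN\Big)^2=\frac12\sum_ih_i^2-\frac{c^2}{2N}.
\]
Therefore $y_0-a_0=\frac{N+1}{2N\ve_2}\,c\,(\hbar c-N\ve_2)$ in $\affY$. This element is killed by $\ev$, so $\ev(a_0)=\bfid(0)$ by Theorem~\ref{thm:main}.
\end{proof}

\end{document}
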